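\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{exm}[thrm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Powers}{Powers}
\DeclareMathOperator{\powers}{powers}

\begin{document}

\title{Loop rotation with twisted coefficients\\ and Hofer's distance to $k$-th powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Polterovich, Shelukhin and Stojisavljevi\'c: the product of a surface of higher genus with a closed monotone symplectic manifold carries Hamiltonian diffeomorphisms arbitrarily far, in Hofer's metric, from all $p$-th powers. Their arithmetic hypothesis on quantum homology turns out to be unnecessary, and one family of maps serves for roots of all orders. The proof uses Floer homology over an infinite cyclic cover, on which a full rotation of loops acts as the deck transformation.
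\end{abstract}

\tableofcontents

\section{Introduction and main results}

Filtered Floer homology provides obstructions to extracting a root of a Hamiltonian diffeomorphism, and these obstructions survive large perturbations in Hofer's metric. This was discovered by Polterovich and Shelukhin \cite{PolShe} and developed by Zhang \cite{Zhang} and by Polterovich, Shelukhin and Stojisavljevi\'c \cite{PolSheSto}. In all three papers the obstruction is a divisibility property of a barcode attached to an iterate of the map. Here we replace it by the fact that the variable of a Laurent polynomial ring has no roots. This shortens both the algebra and the dynamics, and gives a stronger result.

\subsection{Hofer's metric and roots}

Let $(M,\omega)$ be a closed symplectic manifold. A Hamiltonian $H:S^1\times M\to\R$, where $S^1=\R/\Z$, generates the flow $\phi^t_H$ of the vector field given by $\omega(X_{H_t},\cdot)=-dH_t$. The time-one maps form the group $\Ham(M)$. Put
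\[
\cE^+(H)=\int_0^1\max_M H_t\,dt,\qquad \cE(H)=\int_0^1\Big(\max_M H_t-\min_M H_t\Big)\,dt .
\]
Hofer's distance $d(\phi,\psi)$ is the infimum of $\cE(H)$ over all $H$ with $\phi^1_H=\psi^{-1}\phi$. For $k\geq2$ we write
\[
\Powers_k(M)=\{\theta^k\mid\theta\in\Ham(M)\},\qquad
\powers_k(M)=\sup_{\phi\in\Ham(M)}d(\phi,\Powers_k(M)).
\]

\subsection{Loop rotation}

A $k$-th power is generated by a Hamiltonian of period $1/k$ in time, and the rotation of loops $z(t)\mapsto z(t+1/k)$ acts on the Floer homology of such a Hamiltonian. Ordinarily the $k$-th power of this operator is the identity. Suppose, however, that we lift the orbits to an infinite cyclic cover in which they do not close up. Then a full turn moves each lifted orbit by a deck transformation $\tau$. Thus \emph{for a $k$-th power, $\tau$ has a $k$-th root on filtered Floer homology.}

On a surface $\Sigma$ we construct a map for which a long range of action sublevels contains exactly one orbit in a suitable class. The Floer homology of these sublevels is $\F_2[\tau^{\pm1}]$, where $\tau$ has no roots. After multiplying $\Sigma$ by a manifold $N$ of dimension $2n$, the homology becomes $Q[\tau^{\pm1}]$, where $Q$ is the top-degree quantum homology algebra of $N$. Now $\tau$ may well have roots as a matrix. But the root given by rotation commutes with the quantum product, so it is an element of the commutative ring $Q[\tau^{\pm1}]$. This is again impossible.

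\subsection{Hofer's distance to $k$-th powers}

From now on $(\Sigma,\sigma)$ is a closed connected surface with an area form, and $(N,\omega_N)$ is a closed monotone symplectic manifold of dimension $2n$. Monotone means that $[\omega_N]=\kappa\, c_1(TN)$ on $\pi_2(N)$ for some $\kappa>0$. This includes a point and all symplectically aspherical manifolds, for which the minimal Chern number $c_N$ is $+\infty$. We take $N$ connected. Nothing is lost, because restriction to a component preserves powers and does not increase $d$.

Let $p$ be a prime. Let $\K$ be a field of characteristic different from $p$ which contains the $p$-th roots of unity, and in which no primitive $p$-th root of unity is a $p$-th power. For a homogeneous quantum homology class $e\in QH(N;\K)$ put $b_r(e)=\dim_\K\big(e*QH_r(N;\K)\big)$. The main theorem of \cite{PolSheSto} reads as follows.

\begin{thrm}[\cite{PolSheSto}]\label{thm:old}
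Let $\Sigma$ have genus at least $4$. If $p\nmid b_r(e)$ for some $e$ and $r$, then $\powers_p(\Sigma\times N)=+\infty$.
\end{thrm}

We prove its conclusion with no hypothesis on quantum homology.

\begin{thrm}\label{thm:main}
Let $\Sigma$ have genus at least $2$, and let $N$ be any closed monotone symplectic manifold. There are $\phi_\lambda\in\Ham(\Sigma)$, $\lambda\geq0$, and a constant $C$ such that
\[
d\big(\phi_\lambda\times\id_N,\ \Powers_k(\Sigma\times N)\big)\geq\frac\lambda2-C
\]
for all $\lambda\geq0$ and all integers $k\geq2$. In particular, $\powers_k(\Sigma\times N)=+\infty$ for every $k\geq2$.
\end{thrm}

The proof uses only standard properties of Floer homology, which are listed in Section~\ref{sec:floer}. It uses no result of \cite{PolShe,PolSheSto,Zhang}. In particular it needs neither barcodes, nor the isometry theorem, nor eigenspaces of a $\Z/p$-action. The $2^{2p}$ families of periodic points used in \cite{PolShe,PolSheSto} are replaced by four fixed points which do not depend on $\lambda$ or $k$.

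\begin{exm}
If $c_N>n$, as for $\mathbb{C}P^n$ or for aspherical $N$, then $Q=\F_2$. In this case the quantum product can be omitted from the proof altogether.
\end{exm}

\begin{rem}
The aspherical case in genus at least $4$ is due to Polterovich and Shelukhin \cite{PolShe}, and Chor \cite{Chor} treated surfaces of genus $2$ and $3$. Zhang \cite{Zhang} allows an arbitrary closed $N$ when $p$ is large; non-monotone $N$ are not covered here. Wang \cite{Wang} obtained examples which are not products, and Gong \cite{Gong} combined the cyclic invariants with the ordinary cap action. The distance to autonomous maps is also known to be unbounded on the torus \cite{Khanevsky} and on the sphere \cite{PolShe26}.
\end{rem}

\begin{rem}
Several ideas below are borrowed. Loop rotation, and the plan of making it extract a root of a scalar, come from \cite{PolShe}. That paper credits Seidel for the rotation trick, and follows an obstruction of Milnor \cite{Milnor} and Albers--Frauenfelder \cite{AF}. The use of the quantum product in this problem is the idea of \cite{PolSheSto}. Our map is a variant of Khanevsky's simplified egg-beater \cite{Khanevsky}. Floer complexes over covering spaces are well known; see for instance \cite{OP}. To our knowledge the new steps are these: twisting the coefficients so that a full turn acts as $\tau$, comparing a Hamiltonian directly with its own time shifts, and using the commutant of the quantum product instead of a dimension count.
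\end{rem}

\section{Persistence modules with a plateau}

\subsection{Basics}

Put $\Lambda=\F_2[\tau^{\pm1}]$. Fix a non-zero commutative unital $\F_2$-algebra $Q$ and a number $\nu\geq0$.

By a \emph{persistence module} we mean a family of $\Lambda$-modules $V^s$, $s\in\R$, with $\Lambda$-linear structure maps $\pi:V^s\to V^{s'}$ for $s\leq s'$. These maps are closed under composition and equal the identity for $s=s'$. Our modules also carry operators: for each $e\in Q$, a family of $\Lambda$-linear maps $e*:V^s\to V^{s+\nu}$ commuting with $\pi$. A \emph{$\delta$-morphism} of $V$ is a family of $\Lambda$-linear maps $V^s\to V^{s+\delta}$ which commutes with $\pi$ and with every $e*$.

\begin{defn}
A \emph{plateau of length $L$} of $V$ is a closed interval $I$ of length $L$, together with $\Lambda$-linear isomorphisms $V^s\cong Q[\tau^{\pm1}]$ for $s\in I$. We require that, between levels in $I$, the map $\pi$ becomes the identity and $e*$ becomes multiplication by $e$.
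\end{defn}

\subsection{Key estimate}

\begin{lem}\label{lem:key}
Let $k\geq2$ and $\delta\geq0$. Suppose that $V$ has $\delta$-morphisms $T_1,\dots,T_k$ with
\begin{equation}\label{eq:root}
T_1\circ T_j=\pi\circ T_{j+1}\quad(1\leq j<k),\qquad T_k=\tau\,\pi .
\end{equation}
Then every plateau of $V$ has length less than $2\delta+\nu$.
\end{lem}

\begin{proof}
Suppose that a plateau $I$ has length at least $2\delta+\nu$. For $s,s+\delta\in I$, the map $T_j:V^s\to V^{s+\delta}$ is a $\Lambda$-linear endomorphism of $Q[\tau^{\pm1}]$. It does not depend on $s$, because $T_j$ commutes with $\pi$. Since $I$ has length at least $\delta+\nu$, it commutes with multiplication by every $e\in Q$. Hence it is multiplication by $g_j=T_j(1)$.

Since $I$ has length at least $2\delta$, the relations \eqref{eq:root} give $g_1g_j=g_{j+1}$ and $g_k=\tau$. Thus $g_1^k=\tau$. Reduce modulo a maximal ideal of $Q$. We obtain a Laurent polynomial over a field whose $k$-th power is $\tau$. Its highest exponent $m$ satisfies $km=1$, which is absurd.
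\end{proof}

\section{Floer theory and Hofer's geometry}

Let $\Sigma$ have genus at least $2$ and put $M=\Sigma\times N$. Quantum homology is now taken over $\F_2$. Thus $QH(N)=H_*(N;\F_2)\otimes\F_2[q^{\pm1}]$ with $\deg q=2c_N$, the variable $q$ being omitted if $N$ is aspherical. We set
\[
Q=QH_{2n}(N),\qquad \nu=\kappa n .
\]
Under the quantum product, $Q$ is a commutative algebra with unit $[N]\neq0$.

\subsection{The twisted Floer persistence module}\label{sec:floer}

Fix a free homotopy class $\alpha$ of loops in $\Sigma$ and a homomorphism $\rho:H_1(\Sigma;\Z)\to\Z$ with $\rho(\alpha)=1$. Let $\hat\Sigma\to\Sigma$ be the infinite cyclic cover defined by $\rho$, and let $\tau$ be the deck transformation corresponding to $1$. Every lift $\hat x:\R\to\hat\Sigma$ of a loop $x$ in class $\alpha$ satisfies
\begin{equation}\label{eq:turn}
\hat x(t+1)=\tau\hat x(t).
\end{equation}

Let $\cL$ be the space of loops $(x,y)$ in $M$ with $x$ in class $\alpha$ and $y$ contractible. Let $\tL$ be the space of triples $(\hat x,y,w)$, where $\hat x$ is a lift of $x$ and $w$ is a disc capping $y$. Cappings of equal area are identified. This is a covering of $\cL$, and it is connected by \eqref{eq:turn}. Its deck group is generated by $\tau$ and by a recapping $q$. The monodromy of a loop in $\cL$ is determined by two numbers: the value of $\rho$ on the curve traced by $x(0)$, and the symplectic area of the swept torus. The action functional on $\tL$ is
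\[
\cA_H(\hat x,y,w)=\int_0^1H_t(x(t),y(t))\,dt-\int_{\bar x}\sigma-\int_w\omega_N ,
\]
where $\bar x$ is a cylinder from a fixed reference loop to $x$. Every map from a torus to $\Sigma$ has degree zero, so the choice of $\bar x$ does not matter.

Call $H$ \emph{non-degenerate} if its $1$-periodic orbits in $\cL$ are non-degenerate. The critical points of $\cA_H$ are the lifts of these orbits to $\tL$. They are graded by the Conley--Zehnder index, computed from $w$, $\bar x$ and a trivialization of $T\Sigma$ along the reference loop. On the factor $N$ we normalize the grading to give the Morse index for small Morse functions. The transformation $\tau$ preserves degree and action, while $q$ raises them by $2c_N$ and $\kappa c_N$ respectively.

Let $CF^s_r(H)$ be the $\F_2$-span of the critical points of degree $r$ and action less than $s$. It is a free $\Lambda$-module of finite rank. The differential counts rigid Floer cylinders $u:\R\times S^1\to M$ for a regular almost complex structure $J$, lifted to paths in $\tL$. Denote the homology by $HF^s_r(H)$, and the maps induced by inclusions by $\pi$.

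This is the usual Floer complex of a toroidally monotone class \cite{Floer,GG16}, with coefficients in a local system pulled back from $\Sigma$. The moduli spaces are the usual ones, and each cylinder is merely weighted by the power of $\tau$ that records the path $u(\cdot,0)$. By monotonicity, cylinders with the same ends and index have the same energy. So all counts are finite, and no completion in $\tau$ is needed. The weights are locally constant on moduli spaces and multiplicative under gluing, so the usual chain-level identities hold unchanged.

We use three standard facts. For the first see \cite{Floer,GG16,Usher}, and for the other two see \cite{LeOno,PiSaSc} and \cite[\S2.3]{GG14}.

\begin{enumerate}
\item[(F1)] \emph{Continuation.} Up to canonical isomorphism, $HF^s_r(H)$ does not depend on $J$. For $s'\geq s+\cE^+(H'-H)$ there is a canonical $\Lambda$-linear continuation map
\[
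\Phi_{H\to H'}:HF^s_r(H)\to HF^{s'}_r(H').
\]
A composition of continuation maps is the continuation map, and $\Phi_{H\to H}=\pi$.

\item[(F2)] \emph{Product.} Let $e=[Z]q^j\in Q$, where $Z$ is a generic cycle in $N$. Count the Floer cylinders with $u(0,t_0)\in\Sigma\times Z$ and multiply by $q^j$. This preserves degree and raises action by at most $j\kappa c_N\leq\nu$. Extending additively, we get $\Lambda$-linear maps
\[
e*:HF^s_r(H)\to HF^{s+\nu}_r(H),\qquad e\in Q .
\]
They depend neither on the representing cycles nor on $t_0\in S^1$, and they commute with continuation maps.

\item[(F3)] \emph{The Piunikhin--Salamon--Schwarz isomorphism.} Let $f$ be a non-degenerate Hamiltonian on $N$, and let $HF_*(f)$ be its ordinary unfiltered Floer homology of contractible orbits. There is an isomorphism $HF_{2n}(f)\cong Q$ under which the operator $e*$, defined by counting cylinders through $Z$, is quantum multiplication by $e$.
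\end{enumerate}

Thus $s\mapsto HF^s_r(H)$ is a persistence module in the sense of Section~2. We say that $H$ has a plateau of length $L$ if this module has one for some $r$. This property depends only on the time-one map, by the following standard change of variables (cf.\ \cite{Seidel} and \cite[Proposition 5.3]{Usher}).

\begin{lem}\label{lem:loop}
Let $H$ be non-degenerate with a plateau of length $L$, and let $\phi^1_K=\phi^1_H$. Then $K$ is non-degenerate and has a plateau of length $L$.
\end{lem}

\begin{proof}
Consider the Hamiltonian loop $\gamma_t=\phi^t_K(\phi^t_H)^{-1}$. The orbits of a Hamiltonian loop on a closed manifold are contractible \cite[\S9.1]{MS}. Hence $(\Gamma z)(t)=\gamma_t(z(t))$ defines a diffeomorphism $\Gamma$ of $\cL$. It takes orbits of $H$ to orbits of $K$, and pulls the closed one-form $d\cA_K$ on $\cL$ back to $d\cA_H$. The periods of these forms are minus the areas of swept tori, so $\Gamma$ preserves these areas. It also fixes $z(0)$. Therefore $\Gamma$ lifts to a map of $\tL$ commuting with $\tau$ and $q$.

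Since $\tL$ is connected, the lift shifts action by a constant. It also shifts degree by a constant, determined by the Maslov index of $t\mapsto D\gamma_t(z(t))$. Finally, it identifies the Floer cylinders of $(H,J_t)$ with those of $(K,(\gamma_t)_*J_t)$, without moving $u(0,0)$. So the persistence modules of $H$ and $K$, with their operators, agree up to shifts of $r$ and $s$.
\end{proof}

\subsection{Loop rotation and the distance to powers}

For $c\in\R$ put $H^c_t=H_{t+c}$, and define $R_c:\tL\to\tL$ by
\[
R_c(\hat x,y,w)=\big(\hat x(\cdot+c),\ y(\cdot+c),\ w(e^{2\pi ic}\,\cdot)\big).
\]
Rotating a loop sweeps no area, so $\cA_{H^c}\circ R_c=\cA_H$. The map $R_c$ commutes with $\tau$ and $q$, and it preserves degrees by continuity in $c$. The substitution $t\mapsto t+c$ takes Floer cylinders of $(H,J)$ to those of $(H^c,J^c)$, and likewise for continuation cylinders. Hence we obtain $\Lambda$-linear maps $R_c:HF^s_r(H)\to HF^s_r(H^c)$ with
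\begin{equation}\label{eq:rot}
R_c\circ\Phi_{H\to H'}=\Phi_{H^c\to H'^c}\circ R_c,\qquad R_c\circ R_{c'}=R_{c+c'},\qquad R_1=\tau .
\end{equation}
The last identity is \eqref{eq:turn}. Moreover $R_c$ commutes with every $e*$, because it only changes the marked point $t_0$ in (F2).

\begin{prop}\label{prop:distance}
If a non-degenerate Hamiltonian $H$ has a plateau of length $L$, then
\[
d\big(\phi^1_H,\Powers_k(M)\big)\geq\frac{L-\nu}2\qquad\text{for every }k\geq2 .
\]
\end{prop}

\begin{proof}
Suppose that $d(\phi^1_H,\theta^k)<\delta$. We show that $L<2\delta+\nu$.

If $\Theta$ generates $\theta$, then $G_t=k\Theta_{kt}$ generates $\theta^k$ and has period $1/k$. Choose $P$ generating $\theta^{-k}\phi^1_H$ with $\cE(P)<\delta$. After reparametrizing time, $P_t$ vanishes for $t$ near $0$ and $1$. Put
\[
D_t=P_t\circ(\phi^t_G)^{-1}\quad(0\leq t\leq1),\qquad K=G+D .
\]
Then $K$ is a smooth $1$-periodic Hamiltonian with $\phi^1_K=\phi^1_G\phi^1_P=\phi^1_H$. By Lemma~\ref{lem:loop}, $K$ is non-degenerate, and $V^s=HF^s_r(K)$ has a plateau of length $L$ for some $r$.

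For $c\in\frac1k\Z$ we have $G^c=G$, and therefore
\[
\cE^+(K-K^c)=\cE^+(D-D^c)\leq\cE(D)=\cE(P)<\delta .
\]
So we may define $\delta$-morphisms of $V$ by
\[
T_j=\Phi_{K^{j/k}\to K}\circ R_{j/k}:V^s\to V^{s+\delta},\qquad j=1,\dots,k .
\]
By \eqref{eq:rot} and (F1),
\[
T_1\circ T_j=\Phi_{K^{1/k}\to K}\circ\Phi_{K^{(j+1)/k}\to K^{1/k}}\circ R_{(j+1)/k}=\pi\circ T_{j+1},
\]
and $T_k=\Phi_{K\to K}\circ R_1=\tau\,\pi$. Lemma~\ref{lem:key} gives $L<2\delta+\nu$.
\end{proof}

The Floer homology of $G$ was never used, so no non-degeneracy of $\theta^k$ is needed.

\subsection{An egg-beater with four orbits and its stabilization}

In the torus $\R^2/\Z^2$ with the form $dx_1\wedge dx_2$, consider the union of two annuli
\[
U=\{|x_1|<\varepsilon\}\cup\{|x_2|<\varepsilon\}.
\]
A neighbourhood of two simple closed curves in $\Sigma$ that cross exactly once is diffeomorphic to $U$. By Moser's theorem, for small $\varepsilon$ we may thus regard $U$ as an open subset of $\Sigma$ on which $\sigma=dx_1\wedge dx_2$.

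Let $a(t)=(-t,0)$ and $b(t)=(0,t)$ be the core circles. Their intersection number is $\pm1$. Hence $H_1(U;\Z)=\Z^2$ injects into $H_1(\Sigma;\Z)$, and there is a homomorphism $\rho$ with $\rho(a)=1$ and $\rho(b)=0$. We use this $\rho$, and take for $\alpha$ the class of the concatenation $ab$.

Choose a smooth function $h$ on $\R/\Z$, supported in $(-\varepsilon,\varepsilon)$, and points $\xi_0<\xi_1$ of that interval such that
\[
h'>1\text{ on }(\xi_0,\xi_1),\qquad h'<1\text{ outside }[\xi_0,\xi_1],\qquad h''(\xi_0),\,h''(\xi_1)\neq0 .
\]
For instance, let $h'$ be a bump of height $2$ followed by its negative. Choose a smooth function $\chi$, supported in $(\xi_0,\varepsilon)$, which equals $1$ near $\xi_1$, is non-decreasing on $(\xi_0,\xi_1)$ and is non-increasing on $(\xi_1,\varepsilon)$. For $\lambda\geq0$ put $h_\lambda=h+\lambda\chi$. Then
\begin{equation}\label{eq:h}
h_\lambda'(\xi)=1\iff\xi\in\{\xi_0,\xi_1\},\qquad\text{and}\qquad h_\lambda=h+i\lambda\ \text{ near }\xi_i .
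\end{equation}

Let $\beta_1(t)$ and $\beta_2(t)$ be bump functions of integral $1$, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. The Hamiltonian
\[
F_\lambda(t,x_1,x_2)=\beta_1(t)\,h_\lambda(x_2)+\beta_2(t)\,h_\lambda(x_1)
\]
is compactly supported in $U$, and we extend it by zero to $\Sigma$. Its time-one map $\phi_\lambda$ is a horizontal shear followed by a vertical one:
\[
\phi_\lambda(x_1,x_2)=\big(x_1',\ x_2+h_\lambda'(x_1')\big),\qquad x_1'=x_1-h'_\lambda(x_2).
\]

\begin{lem}\label{lem:orbits}
The Hamiltonian $F_\lambda$ has exactly four $1$-periodic orbits $z_{ij}$, $i,j\in\{0,1\}$, in class $\alpha$. They are non-degenerate. The orbits and their degrees do not depend on $\lambda$, and
\[
\cA_{F_\lambda}(z_{ij})=\cA_{F_0}(z_{ij})+(i+j)\lambda .
\]
\end{lem}

\begin{proof}
An orbit in class $\alpha$ is non-constant, so it lies in $U$. Since $H_1(U;\Z)$ injects into $H_1(\Sigma;\Z)$, its lift to $\R^2$ has displacement $(-1,1)$. If it starts at $(x_1,x_2)$, this means that $h_\lambda'(x_2)=1$, so that $x_1'=x_1$ in $\R/\Z$, and that $h'_\lambda(x_1)=1$. By \eqref{eq:h}, $(x_1,x_2)=(\xi_i,\xi_j)$. Conversely, the orbit $z_{ij}$ of this point runs once parallel to $a$ and then once parallel to $b$, so it lies in class $\alpha$.

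By \eqref{eq:h}, near the graph of $z_{ij}$ in $S^1\times\Sigma$ the difference $F_\lambda-F_0$ equals $\lambda(j\beta_1(t)+i\beta_2(t))$, a function of time alone. So the orbit and its linearized flow do not depend on $\lambda$, and the action formula follows. Finally,
\[
D\phi_\lambda(\xi_i,\xi_j)=\begin{pmatrix}1&0\\h''(\xi_i)&1\end{pmatrix}\begin{pmatrix}1&-h''(\xi_j)\\0&1\end{pmatrix}
\]
has determinant $1$ and trace $2-h''(\xi_i)h''(\xi_j)\neq2$. Hence $1$ is not an eigenvalue.
\end{proof}

Fix a non-degenerate Hamiltonian $f$ on $N$, and let $H_\lambda=F_\lambda+f$ on $M=\Sigma\times N$. It is non-degenerate by Lemma~\ref{lem:orbits}.

\begin{prop}\label{prop:plateau}
There is a constant $C_0$ such that $H_\lambda$ has a plateau of length $\lambda-2C_0$ for every $\lambda\geq2C_0$.
\end{prop}

\begin{proof}
Shift the grading so that $z_{00}$ has degree $0$. A generator of the Floer complex of $H_\lambda$ consists of a lift of some $z_{ij}$ and a capped orbit of $f$. Its degree and its action are the sums of those of the two factors.

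Consider only the degrees $2n-1$, $2n$ and $2n+1$. An orbit of $f$ has at most one capping of each degree. So, up to powers of $\tau$, there are finitely many generators in these degrees, and by Lemma~\ref{lem:orbits} they are the same for all $\lambda$. Hence there is $C_0$, independent of $\lambda$, such that each of them satisfies
\[
|\cA_{H_\lambda}-(i+j)\lambda|<C_0 .
\]
For $s\in I=[C_0,\lambda-C_0]$, the generators of action less than $s$ are therefore exactly those with $i=j=0$. In these three degrees we get
\begin{equation}\label{eq:split}
CF^s_*(H_\lambda)=CF_*(f)\otimes_{\F_2}\Lambda\qquad(s\in I),
\end{equation}
and the inclusions between levels in $I$ are the identity.

Take $J=J_\Sigma\oplus J_N$, with $J_\Sigma$ regular for $F_\lambda$ and $J_N$ regular for $f$. This $J$ is regular for $H_\lambda$, since the linearized Floer operator splits and all holomorphic spheres lie in the fibres $\{pt\}\times N$. A Floer cylinder in $M$ is now a pair of Floer cylinders in $\Sigma$ and $N$. If both ends lie over $z_{00}$, the component in $\Sigma$ has zero energy, because the action on $\Sigma$ is single-valued. That component is therefore stationary, and contributes no power of $\tau$.

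Consequently, under \eqref{eq:split} the differential and the operators $e*$ between levels in $I$ are those of $f$, tensored with the identity of $\Lambda$. By (F3),
\[
HF^s_{2n}(H_\lambda)=HF_{2n}(f)\otimes_{\F_2}\Lambda\cong Q[\tau^{\pm1}]\qquad(s\in I),
\]
with $\pi$ the identity and $e*$ multiplication by $e$. Thus $I$ is a plateau.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\phi^1_{H_\lambda}=\phi_\lambda\times\phi^1_f$ lies within Hofer distance $\cE(f)$ of $\phi_\lambda\times\id_N$. For $\lambda\geq2C_0$ and every $k\geq2$, Propositions~\ref{prop:distance} and~\ref{prop:plateau} give
\[
d\big(\phi_\lambda\times\id_N,\Powers_k(M)\big)\geq\frac\lambda2-C,\qquad C=C_0+\frac\nu2+\cE(f).
\]
For smaller $\lambda$ the right-hand side is negative, and there is nothing to prove.
\end{proof}

\end{document}
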